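\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage,hyperref}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Generic partial indices and the amoeba formula\\ for multiband lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the eigenvalues of large non-Hermitian block Toeplitz matrices indexed by the lattice points of a domain of $\R^d$, $d\geq 2$. The amoeba formula of Wang, Song and Wang predicts their limiting distribution. With several bands it cannot hold for every symbol, the obstruction being the partial indices of a matrix Wiener--Hopf problem. We prove that in a half-space with irrational normal, almost every matrix symbol behaves as if its partial indices were all equal, even when it is neither factorable nor invertible. We deduce the amoeba formula, without any disorder, for almost every analytic matrix symbol on balls and on all Lipschitz domains with irrational boundary normals.
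\end{abstract}

\section{Introduction}

In dimension one and with a single band, the eigenvalues of a large Toeplitz matrix are found by moving the unit circle. For example, the symbol $a(z)=z+4z^{-1}$ maps the unit circle onto an ellipse, but the eigenvalues fill the segment $[-4,4]$, which is the image of the circle $|z|=2$. In general, the relevant circle at the energy $E$ is the one on which the mean of $\log|a-E|$ is smallest.

With two bands this rule can fail. For $a(z)=\diag(z,z^{-1})$ it predicts the uniform distribution on the unit circle, whereas the Toeplitz matrices are nilpotent. The two bands call for two different circles, and $\det(a-E)$ does not record this. Is such a failure exceptional? In dimension one the answer comes from Wiener--Hopf factorization. In higher dimension the boundary produces almost periodic matrix functions, for which factorization need not exist. We show that the failure is nevertheless exceptional.

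\paragraph{Context.}
The limiting spectrum of a banded scalar Toeplitz matrix was found by Schmidt and Spitzer \cite{SS}, and the limiting measure by Hirschman \cite{Hi}. Widom \cite{Wi} treated block matrices under non-degeneracy assumptions; see \cite{KS} for recent work. Toeplitz matrices perturbed by random noise are studied in \cite{BPZ,SV}. In dimension $d\geq2$, numerical experiments show that the spectrum depends on the shape of the domain \cite{ZYF}. Wang, Song and Wang \cite{WSW} proposed that for a generic shape, and for any number of bands, the limit is given by the formula \eqref{eq:amoeba} below. We know of no published proof. The special difficulties of several bands are discussed, in dimension one, in \cite{KP,LLMG}.

These difficulties are classical. Coburn's lemma \cite{Co} says that a non-zero scalar Toeplitz operator is injective or has dense range, and this is false for matrix symbols. On the circle, the substitute is the theorem of Gohberg, Krein and Bojarski \cite{Bo,GK}: the partial indices of a generic matrix function differ by at most one. Its proof starts from a factorization. For almost periodic matrix functions, factorization may fail \cite{BKS}, and with three or more independent frequencies the factorable functions are not even dense \cite{BRS}.

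Let us fix the setting. Let $d\geq2$ and let $m\geq 2$ be the number of bands (the proofs do not exclude $m=1$). The torus $\T^d=(\R/2\pi\Z)^d$ carries its Haar probability measure $d\theta$, and $\ell^2(\Z^d,\C^m)$ is identified with $L^2(\T^d,\C^m)$. An $m\times m$ matrix function $b=\sum_k b_ke^{ik\cdot\theta}$ acts by $(bf)(x)=\sum_y b_{x-y}f(y)$. For $\Omega\subset\R^d$ we put
\[
\Omega_N=N\Omega\cap\Z^d,\qquad T_N(b)=(b_{x-y})_{x,y\in\Omega_N}.
\]
Given $L>0$, let $\mathcal O_L$ be the space of holomorphic $m\times m$ matrix functions $a(z)=\sum_k a_kz^k$ on $\{e^{-L}<|z_j|<e^{L},\ 1\leq j\leq d\}$. We write $T_N(a)=(a_{x-y})_{x,y\in\Omega_N}$ and $a^\mu(\theta)=a(e^{\mu+i\theta})$ for $\mu$ in the cube $U=(-L,L)^d$. A unit vector is called \emph{irrational} if its coordinates are linearly independent over $\mathbb Q$. A \emph{Ginibre matrix} is an $m\times m$ matrix with independent standard complex Gaussian entries. Our hypotheses are the following.

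\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} The set $\Omega$ is a bounded Lipschitz domain, with boundary $\Sigma$ and diameter $D$;
\item\label{H2} The inner normal $\nu(y)$ is irrational for almost every $y\in\Sigma$;
\item\label{H3} The symbol is $a=a_0+\varepsilon\xi$, where $a_0\in\mathcal O_L$ and $\varepsilon>0$ are arbitrary, and
\[
\xi(z)=\sum_{k\in\Z^d}\sigma_k\,\xi_k\,z^k,\qquad \sigma_k=(1+|k|_1)^de^{-L|k|_1},
\]
with independent Ginibre matrices $\xi_k$.
\end{enumerate}

Hypothesis \ref{H2} is our meaning of a generic shape. It holds for balls and ellipsoids, for polytopes whose facets have irrational normals, and for almost every rotation of any Lipschitz domain. Hypothesis \ref{H3} is our meaning of a generic symbol. Since $a_0$ is arbitrary, a property which holds almost surely under \ref{H3} holds for almost every element of $\mathcal O_L$ in the sense of prevalence \cite{HSY}. The symbol is drawn once and does not depend on $N$. The matrices $T_N(a)$ are exactly block Toeplitz, so translation invariance is broken by the boundary only.

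\paragraph{Method.}
As usual for non-normal matrices, we compute $\log|\det(T_N(a)-E)|$ from singular values. A diagonal similarity replaces $a$ by $a^\mu$, and we are free to choose $\mu$. The difficulty lies in the small singular values, of which there can be of order $N^{d-1}$, each of size $e^{-cN}$. We cut the domain into a bulk and a boundary layer, and show that the corresponding singular vectors live in the layer. There they converge to solutions of a homogeneous Wiener--Hopf equation in a half-space. An index formula and a generic version of Coburn's lemma decide when this equation has solutions. It follows that few singular values are small when $\mu$ is close to a minimizer of the Ronkin function. A separate argument, based on Mahler's measure, shows that none of them is smaller than $e^{-CN}$.

\paragraph{Main results.}
Our first result, Theorem~\ref{thm:indices}, replaces the Gohberg--Krein--Bojarski theorem in irrational half-spaces. For almost every symbol $b$, the compression of $b$ from $\{\nu\cdot x\geq t\}$ to $\{\nu\cdot x\geq s\}$ is injective when $t-s>\kappa$ and has dense range when $t-s<\kappa$. The threshold $\kappa$ is explicit and depends only on the mean winding of $\det b$.

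Our second result, Theorem~\ref{thm:amoeba}, is the multiband amoeba formula. Define the Ronkin function and its minimum by
\begin{equation}\label{eq:ronkin}
R(E,\mu)=\int_{\T^d}\log|\det(a^\mu(\theta)-E)|\,d\theta,\qquad \Phi(E)=\inf_{\mu\in U}R(E,\mu).
\end{equation}
Under \ref{H1}--\ref{H3}, almost surely,
\begin{equation}\label{eq:amoeba}
\frac1{m|\Omega_N|}\sum_{\lambda\in\operatorname{Spec}T_N(a)}\delta_\lambda\ \longrightarrow\ \frac1{2\pi m}\Delta\Phi .
\end{equation}
In particular the limit does not depend on $\Omega$. The example $\diag(z_1,z_1^{-1})$ shows that ``almost every'' cannot be replaced by ``every''. We do not prove \eqref{eq:amoeba} for almost every symbol of a fixed finite range, which is the setting of \cite{WSW}. Such symbols are reached only after adding a tail $\varepsilon\xi$, which may be as small and as rapidly decaying (exponentially) as one wishes.

\paragraph{Structure of the paper.}
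Section~\ref{sec:half} deals with half-spaces and ends with Theorem~\ref{thm:indices}. In Section~\ref{sec:limit} we study the Ronkin function (Subsection~\ref{sub:ronkin}), count the small singular values (Subsection~\ref{sub:count}) and bound the least one (Subsection~\ref{sub:least}). We prove \eqref{eq:amoeba} in Subsection~\ref{sub:limit}, and return to the example above in Subsection~\ref{sub:example}. Appendix~\ref{app:finite} explains what is missing in the finite range case. Appendix~\ref{app:geom} contains the geometric estimates.

\section{Half-space equations}\label{sec:half}

In this section $b$ is a $C^\infty$ matrix function on $\T^d$, and the constants $C$ may depend on $b$. We say that $b$ is \emph{regular} if $\|b^{-1}\|\in L^{3/2}(\T^d)$. This allows $\det b$ to vanish, which is essential for our application. The mean winding vector of a regular symbol is
\begin{equation}\label{eq:w}
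w(b)=\im\int_{\T^d}\tr\left(b^{-1}\nabla b\right)d\theta\in\R^d .
\end{equation}
Given a unit vector $\nu$, put $H(s)=\{x\in\Z^d:\nu\cdot x\geq s\}$ and
\[
T_{s,t}:\ell^2(H(t),\C^m)\to\ell^2(H(s),\C^m),\qquad T_{s,t}f=(bf)|_{H(s)}.
\]
By the cokernel of an operator we mean the kernel of its adjoint.

\subsection{Approximate inverse of the symbol}

\begin{lem}\label{lem:inverse}
Let $b$ be regular. For every $r\geq1$ there is a matrix trigonometric polynomial $q$, with Fourier support in $\{|k|<r\}$, such that
\begin{equation}\label{eq:q}
\|I-qb\|_{L^2}+\|I-bq\|_{L^2}\leq Cr^{-9/16},\qquad \|q\|_{L^2}\leq Cr^{3/16},
\end{equation}
and $q\to b^{-1}$ in $L^1$ as $r\to\infty$. Consequently, for all $f\in\ell^2(\Z^d,\C^m)$ and $x\in\Z^d$,
\begin{equation}\label{eq:point}
|f(x)|\leq C\left(r^{-9/16}\|f\|+r^{3/16}\|bf\|_{\ell^2(B(x,r))}\right),
\end{equation}
where $B(x,r)$ is the open ball. The same inequality holds with $b^*$ in place of $b$.
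\end{lem}

\begin{proof}
Put $t=r^{-3/4}$ and $g=(b^*b+t^2)^{-1}b^*$. The singular value decomposition of $b(\theta)$ gives the pointwise bounds
\[
\|I-gb\|^2=\|I-bg\|^2\leq t^{3/2}\|b^{-1}\|^{3/2},\qquad \|g\|\leq\min(\|b^{-1}\|,t^{-1}).
\]
The second one implies $\|g\|^2\leq t^{-1/2}\|b^{-1}\|^{3/2}$. Thus $g$ satisfies \eqref{eq:q}, and $g\to b^{-1}$ in $L^1$ by dominated convergence.

We have $g=t^{-1}\phi(b/t)$ with $\phi(X)=(X^*X+1)^{-1}X^*$. All derivatives of $\phi$ are bounded, because $\phi(X)$ is a block of the resolvent at $i$ of the Hermitian matrix $\left(\begin{smallmatrix}0&X\\X^*&0\end{smallmatrix}\right)$. Hence $\|g\|_{C^7}\leq Ct^{-8}=Cr^6$. If $q$ is the truncation of the Fourier series of $g$ to $|k|<r$, then $\|g-q\|_{L^2}\leq Cr^{-1}$, and the first assertions follow.

For \eqref{eq:point}, apply the Cauchy--Schwarz inequality to
\begin{equation}\label{eq:split}
f(x)=\big((I-qb)f\big)(x)+\sum_{|k|<r}q_k\,(bf)(x-k).
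\end{equation}
For $b^*$, use $q^*$.
\end{proof}

\subsection{An index formula}

The next lemma is a variant of the index theorem of Coburn, Douglas, Schaeffer and Singer \cite{CDSS}. Index theorems for non-invertible symbols are developed by Schulz-Baldes and Stoiber \cite{SBS}. We give a direct proof of the statement we need. For an operator $A$ on $\ell^2(\Z^d,\C^m)$, we denote its $m\times m$ blocks by $A(x,y)$.

\begin{lem}\label{lem:index}
Let $b$ be regular, $\nu$ a unit vector and $\eta\in\R$. Let $\Pi_u$ and $\Pi'_u$ be the orthogonal projections onto the kernel and the cokernel of $T_{-u,-u+\eta}$. Then the following integrals are finite, and
\begin{equation}\label{eq:index}
\int_\R\tr\Pi'_u(0,0)\,du-\int_\R\tr\Pi_u(0,0)\,du=m\eta+\nu\cdot w(b).
\end{equation}
\end{lem}

\begin{proof}
Let $P_u$ be the projection onto $\ell^2(H(-u),\C^m)$ and let $T_u=P_ubP_{u-\eta}$. For large $M$ put $\delta=M^{-3/4}$ and
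\[
Q_u=(T_u^*T_u+\delta^2)^{-1}T_u^*,\qquad A_u=P_{u-\eta}-Q_uT_u,\qquad A'_u=P_u-T_uQ_u .
\]
On the range of $P_{u-\eta}$ we have $A_u=\delta^2(T_u^*T_u+\delta^2)^{-1}$, and on the range of $P_u$ we have $A'_u=\delta^2(T_uT_u^*+\delta^2)^{-1}$. So $A_u\to\Pi_u$ and $A'_u\to\Pi'_u$ strongly as $M\to\infty$.

We first pass to the limit in the integrals. If $e$ is a unit vector supported at the origin, then
\[
\langle A_ue,e\rangle=\sup_{f\in\operatorname{Ran}P_{u-\eta}}\frac{|\langle f,e\rangle|^2}{\|f\|^2+\delta^{-2}\|T_uf\|^2},
\]
and similarly for $A'_u$. If $1\leq r\leq\min(M,u-|\eta|)$, the lattice points of $B(0,r)$ lie in both half-spaces, and \eqref{eq:point} gives
\begin{equation}\label{eq:A}
\tr A_u(0,0)+\tr A'_u(0,0)\leq C(r^{-9/8}+\delta^2r^{3/8})\leq Cr^{-9/8}.
\end{equation}
These traces are always at most $m$, and they vanish for $u<-|\eta|$. By dominated convergence, the left-hand side of \eqref{eq:index} is well defined and is the limit of
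\[
J_M=\int_{-\infty}^M\tr(A'_u-A_u)(0,0)\,du=m\eta+\int_{-\infty}^M\tr(Q_uT_u-T_uQ_u)(0,0)\,du .
\]

Next we compute $J_M$. We have
\[
(T_uQ_u)(0,0)=\sum_kb_{-k}Q_u(k,0),\qquad (Q_uT_u)(0,0)=\sum_kQ_u(0,-k)b_{-k},
\]
and translation by $k$ gives $Q_u(0,-k)=Q_{u-\nu\cdot k}(k,0)$. Since $Q_u(k,0)=0$ for $u<0$, we obtain
\begin{equation}\label{eq:flux}
J_M=m\eta-\sum_k\int_{M-\nu\cdot k}^M\tr\big(b_{-k}Q_u(k,0)\big)\,du .
\end{equation}
As $\|Q_u\|\leq M^{3/4}$ and $b$ is smooth, the terms with $|k|>M/4$ contribute $o(1)$.

Let $|k|\leq M/4$ and $u\geq M/2$, and put $v=Q_ue$ with $e$ as above. By \eqref{eq:A} with $r=M/4$,
\[
\|e-T_uv\|^2+\delta^2\|v\|^2=\langle A'_ue,e\rangle\leq CM^{-9/8}.
\]
Hence $\|e-T_uv\|\leq CM^{-9/16}$ and $\|v\|\leq CM^{3/16}$. Moreover $bv=T_uv$ on $B(k,M/4)$. Using \eqref{eq:split} and \eqref{eq:q} with $r=M/4$, we find $v(k)=q_ke(0)+O(M^{-3/8})$. Therefore $Q_u(k,0)=c_k+o(1)$ uniformly in these $k$ and $u$, where the $c_k$ are the Fourier coefficients of $b^{-1}$. Now \eqref{eq:flux} yields
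\[
J_M\longrightarrow m\eta-\sum_k(\nu\cdot k)\tr(b_{-k}c_k)=m\eta-i\int_{\T^d}\tr\left(b^{-1}\,\nu\cdot\nabla b\right)d\theta .
\]
Since $J_M$ is real, taking real parts gives \eqref{eq:index}.
\end{proof}

\subsection{Generic partial indices}

In this subsection the symbol is
\begin{equation}\label{eq:random}
b=b^0+\sum_{k\in\Z^d}\tau_k\,\xi_k\,e^{ik\cdot\theta},
\end{equation}
where $b^0$ is any $C^\infty$ matrix function, the $\xi_k$ are independent Ginibre matrices, and the numbers $\tau_k>0$ decay faster than any power of $|k|$.

\begin{thm}\label{thm:indices}
Let $\nu$ be irrational. Almost surely, $b$ is regular and the following holds for all real $s$ and $t$, with $\kappa=-\nu\cdot w(b)/m$:
\begin{itemize}
\item if $t-s>\kappa$, then $T_{s,t}$ is injective and its range is not dense;
\item if $t-s<\kappa$, then $T_{s,t}$ has dense range and is not injective.
\end{itemize}
\end{thm}

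\begin{rem}
Suppose that $b=b_-\diag(e^{ik_1\cdot\theta},\dots,e^{ik_m\cdot\theta})\,b_+$, where $b_\pm$ and their inverses are bounded with Fourier support in $\{\pm\nu\cdot k\geq0\}$. The numbers $\nu\cdot k_j$ are the partial indices of $b$. Then $T_{s,t}$ has a kernel when $t-s<-\min_j\nu\cdot k_j$, and a cokernel when $t-s>-\max_j\nu\cdot k_j$. So for factorable symbols, the conclusion of Theorem~\ref{thm:indices} says that the partial indices are all equal. The theorem itself needs no factorization.
\end{rem}

\begin{lem}[Generic Coburn lemma]\label{lem:coburn}
Let $\nu$ be irrational and fix $s,t\in\R$. Almost surely, $T_{s,t}$ is injective or has dense range.
\end{lem}

\begin{proof}
We differentiate the kernel with respect to the symbol, as in generic vanishing theorems \cite{GL}. The operators are not Fredholm, so Lusin's theorem takes the place of analytic dependence.

Fix $k\in\Z^d$ and indices $i,j$. Condition on all the Gaussian variables except $\gamma=(\xi_k)_{ij}$. Then $T_{s,t}=T(\gamma)=T(0)+\gamma B$, where $B$ is the compression of $\tau_ke^{ik\cdot\theta}E_{ij}$ and $E_{ij}$ is a matrix unit. Let $\Pi(\gamma)$ be the projection onto $\ker T(\gamma)$. It is the strong limit of $\delta^2(T(\gamma)^*T(\gamma)+\delta^2)^{-1}$ as $\delta\to0$, hence strongly Borel in $\gamma$. Apply Lusin's theorem to $\Pi(\gamma)f$ for $f$ in a countable dense set. We see that almost every $\gamma$ is a non-isolated point of a compact set on which $\Pi$ is strongly continuous. For such a $\gamma$, choose $\gamma_n\to\gamma$ in this set with $\gamma_n\neq\gamma$. If $T(\gamma)f=0$ and $T(\gamma)^*g=0$, then
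\[
0=\langle T(\gamma_n)\Pi(\gamma_n)f,g\rangle=(\gamma_n-\gamma)\langle B\,\Pi(\gamma_n)f,g\rangle .
\]
Dividing by $\gamma_n-\gamma$ and passing to the limit gives $\langle Bf,g\rangle=0$.

There are countably many triples $(k,i,j)$. So almost surely, for all $f$ in the kernel and all $g$ in the cokernel, every Fourier coefficient of every product $f_j\overline{g_i}\in L^1(\T^d)$ vanishes. That is, $f_j\overline{g_i}=0$ almost everywhere.

It remains to recall a fact from \cite{HL}: a non-zero $h\in L^2(\T^d)$ with Fourier support in $H(t)$ is non-zero almost everywhere. Indeed, for almost every $\theta$ the function $u\mapsto e^{-itu}h(\theta+u\nu)/(u+i)$ belongs to the Hardy space $H^2$ of the upper half-plane, as one sees by approximating $h$ with its partial sums. It therefore vanishes either identically or almost nowhere. The set of $\theta$ for which it vanishes identically is invariant under the flow $\theta\mapsto\theta+u\nu$. This flow is ergodic and $h\neq0$, so this set is null. Applying this fact to the components of $f$ and $g$, we get $f=0$ or $g=0$.
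\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:indices}]
If $X$ is a fixed matrix, $G$ is a Ginibre matrix and $0<p<2$, then
\begin{equation}\label{eq:smallball}
\mathbb E\,|\det(X+\tau G)|^{-p}\leq C_{p,m}\,\tau^{-pm}.
\end{equation}
To see this, write $|\det|$ as the product of the distances from each column to the span of the previous ones. Conditionally on the previous columns, each distance is at least $\tau|\gamma-c|$ for a standard complex Gaussian $\gamma$ and a constant $c$. Now $\|b^{-1}\|\leq\|b\|^{m-1}/|\det b|$, so \eqref{eq:smallball} and Fubini's theorem show that $b$ is almost surely regular.

The kernel of $T_{s,t}$ grows when $s$ increases or $t$ decreases. The cokernel grows when $s$ decreases or $t$ increases. A lattice translation shifts $s$ and $t$ by the same element of $\nu\cdot\Z^d$, which is dense in $\R$. Hence, if one pair $(s,t)$ with $t-s=\eta$ has a non-trivial kernel, so does every pair with $t-s<\eta$. If one such pair has a non-trivial cokernel, so does every pair with $t-s>\eta$.

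The right-hand side of \eqref{eq:index} equals $m(\eta-\kappa)$. It follows that every pair with $t-s>\kappa$ has a non-trivial cokernel, and every pair with $t-s<\kappa$ has a non-trivial kernel. If a pair with $t-s\neq\kappa$ had both, then so would every pair whose difference lies strictly between $\kappa$ and $t-s$, and in particular a rational pair. By Lemma~\ref{lem:coburn}, this has probability zero.
\end{proof}

\section{Expression for the limiting distribution}\label{sec:limit}

From now on we assume \ref{H1}, \ref{H2} and \ref{H3}. For fixed $E$ and $\mu$, the symbol $a^\mu-E$ is of the form \eqref{eq:random}, with $\tau_k=\varepsilon\sigma_ke^{k\cdot\mu}$. Moreover
\begin{equation}\label{eq:gauge}
T_N(a^\mu-E)=\Lambda\,(T_N(a)-E)\,\Lambda^{-1},\qquad \Lambda=\diag(e^{\mu\cdot x})_{x\in\Omega_N}.
\end{equation}

\subsection{Ronkin function}\label{sub:ronkin}

Recall that the Ronkin function of a holomorphic function which is not identically zero is finite and convex; see for instance \cite{PR}.

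\begin{lem}\label{lem:ronkin}
Fix $E\in\C$. Almost surely, the function $R=R(E,\cdot)$ attains its minimum on $U$ and is differentiable on $U$. Furthermore, $\nabla R(\mu)=w(a^\mu-E)$ whenever $a^\mu-E$ is regular.
\end{lem}

\begin{proof}
We start with the minimum. Let $\varrho(\mu)=L-|\mu|_\infty$. Taking $k=\pm\lfloor1/\varrho\rfloor e_j$ for a suitable $j$ and sign, we get $\max_k\sigma_ke^{k\cdot\mu}\geq e^{-1}\varrho^{-d}$. By Jensen's inequality and \eqref{eq:smallball} with $p=1$, we have $\mathbb E\,e^{-R(\mu)}\leq C\varrho(\mu)^d$. So almost surely
\[
\int_Ue^{-R(\mu)}\varrho(\mu)^{-d}\,d\mu<\infty .
\]
If the minimum were not attained, $R$ would be bounded above along a sequence tending to some $\mu_\infty\in\partial U$. By convexity, $R$ would be bounded above in the interior of the convex hull of $\mu_\infty$ and $B(0,L/2)$. On this cone $\varrho(\mu)\leq|\mu-\mu_\infty|$, and the integral would diverge.

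We turn to differentiability. Let $\Delta_j$ be the leading principal minor of order $j$ of $a-E$, with $\Delta_0=1$. We claim that almost surely, no $\Delta_j$ vanishes on a piece of smooth real hypersurface of any torus $\{z:\log|z|=\mu\}$.

Suppose otherwise and take $j$ minimal. Then $\Delta_{j-1}\neq0$ at some point $z$ of the piece. On $\{\Delta_{j-1}\neq0\}$ we have $\Delta_j=\Delta_{j-1}(a_{jj}-\psi)$, where $\psi$ is holomorphic and does not involve the entry $a_{jj}$. Near $z$ the piece is a graph expressing some angle $\theta_h$ in terms of the others. Choose $l\neq h$. The piece then contains a curve on which
\[
z_l(t)=z_le^{it},\qquad z_h(t)=z_he^{i\varphi(t)},
\]
the other coordinates being constant, with $\varphi$ real and $\varphi(0)=0$. Replace $\varphi$ by its Taylor polynomial of degree $n=2d-1$. Along the new curve, $a_{jj}-\psi$ is $O(t^{n+1})$.

Now fix $j,h,l$, and condition on everything except the vector $c\in\C^{n+1}$ of coefficients of $1,z_l,\dots,z_l^n$ in $a_{jj}$. Since $z_l(t)$ is a local coordinate on the curve, the vanishing above determines $c$ as a smooth function of $(z,\varphi)$. The pair $(z,\varphi)$ ranges over an open set of real dimension $2d+n=4d-1$, while $c$ has a density on a space of real dimension $4d$. This proves the claim.

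On every torus, the zero set of $\det(a-E)$ is therefore a real-analytic set of dimension at most $d-2$. So for almost every $(\theta_2,\dots,\theta_d)$, it misses the circle described by $\theta_1$. For these values, the mean of $\log|\det(a^\mu-E)|$ over $\theta_1$ is a convex function of $\mu_1$ which is affine near the given point. By monotone convergence of difference quotients, $\partial R/\partial\mu_1$ exists. The same holds for the other variables, and a convex function with partial derivatives is differentiable.

Finally, let $b=a^\mu-E$ be regular and let $b^{(u)}=a^{\mu+ue_j}-E$ for small real $u$. Then $\log|\det(b^{-1}b^{(u)})|\leq C|u|\,\|b^{-1}\|$. Where $\det b\neq0$, the derivative of the left-hand side at $u=0$ is $\im\tr(b^{-1}\partial_{\theta_j}b)$. Fatou's lemma for $u\to0^\pm$ gives $\pm\partial_jR(\mu)\leq\pm w_j(b)$.
\end{proof}

\subsection{Number of small singular values}\label{sub:count}

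Let $n_N(t)$ be the number of singular values of $T_N(b)$ which are at most $t$. For $0<\eta\leq 1$ put
\[
S_N(\eta)=\{x\in\Omega_N:\dist(x,N\Sigma)\leq\eta\},\qquad \omega(\eta)=\limsup_{N\to\infty}\frac{|S_N(\eta)|}{N^{d-1}}.
\]
The function $\omega$ depends only on $\Omega$, and it tends to $0$ with $\eta$ by Lemma~\ref{lem:geom}.

\begin{lem}\label{lem:count}
Let $b$ be regular. Then for $0<t\leq1$,
\begin{equation}\label{eq:count1}
n_N(t)\leq C\left(N^{d-1}+t^{3/2}N^d\right).
\end{equation}
Suppose in addition that $b$ satisfies the conclusion of Theorem~\ref{thm:indices} with $\nu=\nu(y)$ for almost every $y\in\Sigma$. If $|w(b)|<\eta\leq1$, then
\begin{equation}\label{eq:count2}
\limsup_{N\to\infty}\frac{n_N(1/N)}{N^{d-1}}\leq m\,\omega(\eta).
\end{equation}
\end{lem}

\begin{proof}
Let $K\subset\ell^2(\Omega_N,\C^m)$ be a subspace on which $\|T_N(b)f\|\leq t\|f\|$. Let $\rho(x)$ be the trace of the block $(x,x)$ of the orthogonal projection onto $K$. Then
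\[
\dim K=\sum_x\rho(x),\qquad \rho(x)\leq m\sup_{f\in K,\ \|f\|=1}|f(x)|^2 .
\]
Put $r(x)=\max(1,\dist(x,N\Sigma))$. Applying \eqref{eq:point} with $r=\min(r(x),t^{-4/3})$, we get
\begin{equation}\label{eq:rho}
\rho(x)\leq C\left(r(x)^{-9/8}+t^{3/2}\right).
\end{equation}
By Lemma~\ref{lem:geom}\,(i) and a dyadic decomposition,
\begin{equation}\label{eq:tail}
\sum_{x\in\Omega_N,\ r(x)\geq\ell}r(x)^{-9/8}\leq C\ell^{-1/8}N^{d-1}\qquad(\ell\geq1).
\end{equation}
This proves \eqref{eq:count1}.

Now take $t=1/N$. In the span of the right singular vectors with singular value at most $1/N$, let $K$ be the subspace of functions vanishing on $S_N(\eta)$. Then $n_N(1/N)\leq\dim K+m|S_N(\eta)|$, and we must show that $\dim K=o(N^{d-1})$.

Fix $\ell\geq1$ and $\beta>0$. Let $\Gamma$ be given by Lemma~\ref{lem:geom}\,(ii), inside the set of points $y$ for which the conclusion of Theorem~\ref{thm:indices} holds. We claim that $\rho(x)\to0$ uniformly over the sites $x$ with $\dist(x,N\Gamma)\leq\ell+1$.

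If not, along a subsequence there are such sites $x_N$ and unit vectors $f_N\in K$ with $|f_N(x_N)|$ bounded below. After a further extraction, $f_N(x_N+\cdot)$ converges weakly to some $f\neq0$, and $N\Omega-x_N$ converges to a half-space $\{\nu\cdot v>s\}$ with $\nu\in\nu(\Gamma)$. Let $x\in\Z^d$.
\begin{itemize}
\item If $\nu\cdot x>s$, then $x_N+x\in\Omega_N$ for large $N$. So $(bf)(x)=\lim(bf_N)(x_N+x)=0$.
\item If $\nu\cdot x<s+\eta$, then $x_N+x-\eta\nu\notin N\Omega$ for large $N$. So $x_N+x$ lies outside $\Omega_N$ or in $S_N(\eta)$, and $f(x)=0$.
\end{itemize}
Thus $f$ belongs to the kernel of $T_{s',s+\eta}$ for every $s'>s$. For $s'$ close to $s$ we have $s+\eta-s'>|w(b)|\geq\kappa$, and this operator is injective. This contradiction proves the claim.

The sites covered by the claim number $O(N^{d-1})$. The other sites within distance $\ell$ of $N\Sigma$ number at most $C_\ell\beta N^{d-1}$, and $\rho\leq m$ there. The remaining sites are handled by \eqref{eq:rho} and \eqref{eq:tail}. Altogether,
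\[
\limsup_{N\to\infty}N^{1-d}\dim K\leq mC_\ell\beta+C\ell^{-1/8}.
\]
Let $\beta\to0$ and then $\ell\to\infty$.
\end{proof}

\subsection{Least singular value}\label{sub:least}

For a trigonometric polynomial $F$ in several variables, Mahler's measure is $\mathsf M(F)=\exp\int\log|F|$. It is multiplicative and is at most $\|F\|_{L^2}$. We use Mahler's inequality \cite{Ma}: if $F$ is a monomial times a polynomial of partial degrees $n_1,\dots,n_p$, then the sum of the moduli of its coefficients is at most $2^{n_1+\dots+n_p}\mathsf M(F)$.

\begin{lem}\label{lem:least}
There is a constant $C_0=C_0(d,D,L)$ with the following property. For each $E\in\C$, almost surely, $\|(T_N(a)-E)^{-1}\|\leq e^{C_0N}$ for all large $N$.
\end{lem}

\begin{proof}
Let $n=\lceil DN\rceil$, so that $\Omega_N-\Omega_N\subset[-n,n]^d$. Let $\Theta\subset\T^d$ be the subgroup with $2n+1$ points in each direction. For $|k|_\infty\leq n$ we have $\varepsilon\sigma_k\geq\delta:=\varepsilon e^{-Ldn}$. So $\varepsilon\sigma_k\xi_k$ has the law of $\delta\xi'_k+\xi''_k$, where the $\xi'_k$ are Ginibre matrices and all these variables are independent. By unitarity of the discrete Fourier transform,
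\[
\xi'_k=|\Theta|^{-1/2}\sum_{\theta\in\Theta}\gamma_\theta\,e^{ik\cdot\theta}
\]
with independent Ginibre matrices $\gamma_\theta$. Hence, in law,
\[
T_N(a)-E=A+h\sum_{\theta\in\Theta}v_\theta v_\theta^*\otimes\gamma_\theta,\qquad h=\delta|\Theta|^{-1/2},\quad v_\theta=(e^{i\theta\cdot x})_{x\in\Omega_N},
\]
where $A$ is independent of the $\gamma_\theta$. We condition on $A$.

Each scalar variable $(\gamma_\theta)_{ij}$ multiplies a matrix of rank one, so the determinant $\mathcal D$ of $T_N(a)-E$ is affine in each of them. It is not the zero polynomial, because $\sum_\theta v_\theta v_\theta^*=|\Theta|I$. Thus the inverse $G$ exists almost surely. Fix $i,j$, write $\partial_\theta$ for the derivative with respect to $(\gamma_\theta)_{ij}$, and put
\[
F(\theta,\theta')=\sum_{x,y\in\Omega_N}G(x,y)_{ji}\,e^{-i\theta\cdot x+i\theta'\cdot y},\qquad \theta,\theta'\in\T^d .
\]
For $\theta,\theta'\in\Theta$ we have
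\begin{equation}\label{eq:minors}
\frac{\partial_\theta\mathcal D}{\mathcal D}=hF(\theta,\theta),\qquad
\frac{\partial_\theta\partial_{\theta'}\mathcal D}{\mathcal D}=h^2\big(F(\theta,\theta)F(\theta',\theta')-F(\theta,\theta')F(\theta',\theta)\big).
\end{equation}

We average these two quantities, in the spirit of the Wegner and Minami estimates \cite{Mi}. A standard complex Gaussian $\gamma$ satisfies $\sup_c\mathbb E|\gamma-c|^{-1}=\sqrt\pi$. Therefore $\mathbb E|\partial_\theta\mathcal D/\mathcal D|\leq\sqrt\pi$. For $\theta\neq\theta'$ write
\[
\frac{\partial_\theta\partial_{\theta'}\mathcal D}{\mathcal D}=\frac{\partial_{\theta'}\partial_\theta\mathcal D}{\partial_\theta\mathcal D}\cdot\frac{\partial_\theta\mathcal D}{\mathcal D},
\]
unless $\partial_\theta\mathcal D$ is the zero polynomial, in which case the left-hand side vanishes. The first factor does not depend on $(\gamma_\theta)_{ij}$. Integrating over $(\gamma_\theta)_{ij}$ and then over $(\gamma_{\theta'})_{ij}$ gives $\mathbb E|\partial_\theta\partial_{\theta'}\mathcal D/\mathcal D|\leq\pi$.

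By Markov's inequality, outside an event of probability $O(N^{2d}e^{-N})$, all the quantities \eqref{eq:minors} have modulus at most $e^N$, for all $i,j$. Then
\[
|F(\theta,\theta')F(\theta',\theta)|\leq2e^{2N}h^{-2}\qquad\text{on }\Theta\times\Theta .
\]
The product on the left has all its frequencies in $[-n,n]^{2d}$, so its $L^2$ norm equals its quadratic mean over $\Theta\times\Theta$. Its two factors have the same Mahler measure. Hence $\mathsf M(F)^2\leq2e^{2N}h^{-2}$, and Mahler's inequality gives
\[
\sum_{x,y}|G(x,y)_{ji}|\leq\sqrt2\;4^{dn}e^Nh^{-1}.
\]
Summing over $i,j$ and applying the Borel--Cantelli lemma concludes the proof.
\end{proof}

\subsection{Limit of the eigenvalue distribution}\label{sub:limit}

\begin{thm}\label{thm:amoeba}
Assume \ref{H1}, \ref{H2} and \ref{H3}, and let $\Phi$ be defined by \eqref{eq:ronkin}. Almost surely, for Lebesgue almost every $E\in\C$,
\begin{equation}\label{eq:potential}
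u_N(E):=\frac1{|\Omega_N|}\log|\det(T_N(a)-E)|\longrightarrow\Phi(E).
\end{equation}
Moreover, almost surely $\frac1{2\pi m}\Delta\Phi$ is a probability measure, and the convergence \eqref{eq:amoeba} holds weakly, eigenvalues being counted with algebraic multiplicity.
\end{thm}

\begin{proof}
Fix $E$. For $\mu\in U$ put $b=a^\mu-E$, and let $s_j$ be the singular values of $T_N(b)$. By \eqref{eq:gauge}, for $0<\delta<1$,
\begin{equation}\label{eq:layer}
|\Omega_N|\,u_N(E)=\sum_j\log\max(s_j,\delta)-\int_0^\delta n_N(t)\frac{dt}t .
\end{equation}
Since $|\Omega_N|\sim|\Omega|N^d$ and the boundary layers are negligible, we have
\[
\frac{1}{|\Omega_N|}\tr\big(T_N(b)^*T_N(b)\big)^p\longrightarrow\int_{\T^d}\tr(b^*b)^p\,d\theta
\]
for every integer $p\geq 0$. Polynomial approximation then gives the Avram--Parter limit \cite{Av,Pa}
\begin{equation}\label{eq:AP}
\frac1{|\Omega_N|}\sum_j\log\max(s_j,\delta)\longrightarrow\int_{\T^d}\tr\log\max\big((b^*b)^{1/2},\delta\big)\,d\theta .
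\end{equation}
The right-hand side decreases to $R(E,\mu)$ as $\delta\to0$. As $\mu$ is arbitrary, $\limsup u_N(E)\leq\Phi(E)$.

We now prove the lower bound. Call $\mu$ \emph{good} if $a^\mu-E$ is regular and satisfies the conclusion of Theorem~\ref{thm:indices} with $\nu=\nu(y)$ for almost every $y\in\Sigma$. That conclusion is a Borel condition on $(b,\nu)$, since by monotonicity it can be tested on rational pairs $(s,t)$. By \ref{H2}, Theorem~\ref{thm:indices} and Fubini's theorem, almost surely almost every $\mu$ is good. We work on this event, intersected with those of Lemmas~\ref{lem:ronkin} and~\ref{lem:least}.

Let $0<\eta\leq1$. A differentiable convex function has a continuous gradient, and $\nabla R(E,\cdot)$ vanishes at a minimizer. So there is a good $\mu$ with
\[
|w(a^\mu-E)|=|\nabla R(E,\mu)|<\eta .
\]
By \eqref{eq:gauge} and Lemma~\ref{lem:least}, for large $N$ all the $s_j$ are at least $e^{-C_1N}$, where $C_1=C_0+\sqrt d\,LD$. This constant does not depend on $\mu$ or $\eta$. Splitting the integral in \eqref{eq:layer} at $1/N$ and using \eqref{eq:count1}, we get
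\[
\int_0^\delta n_N(t)\frac{dt}t\leq C_1N\,n_N(1/N)+C\left(N^{d-1}\log N+\delta^{3/2}N^d\right).
\]
Together with \eqref{eq:count2} and \eqref{eq:AP}, this yields
\[
\liminf_{N\to\infty}u_N(E)\geq R(E,\mu)-\frac{mC_1\,\omega(\eta)+C\delta^{3/2}}{|\Omega|}.
\]
Let $\delta\to0$, use $R(E,\mu)\geq\Phi(E)$, and let $\eta\to0$. Thus $u_N(E)\to\Phi(E)$ almost surely for each $E$, and \eqref{eq:potential} follows by Fubini's theorem.

All the eigenvalues lie in the disc of radius $\max_{\T^d}\|a\|$, and $u_N/m$ is the logarithmic potential of their empirical measure. So $(u_N)$ is bounded in $L^2_{\rm loc}(\C)$, and \eqref{eq:potential} implies $u_N\to\Phi$ in $L^1_{\rm loc}(\C)$. Applying $\frac1{2\pi m}\Delta$ gives \eqref{eq:amoeba}. The limit has mass one because the supports stay in a fixed disc.
\end{proof}

\subsection{Example of two one-way layers}\label{sub:example}

We first check that the limit in Theorem~\ref{thm:amoeba} recovers the prediction of \cite{WSW} for $a_0$ when the tail is removed. We write $R_\varepsilon$ and $\Phi_\varepsilon$ for the functions \eqref{eq:ronkin} attached to $a_0+\varepsilon\xi$, and let $\varepsilon\to0$ along a sequence.

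\begin{lem}\label{lem:continuity}
Suppose that for almost every $E$, the function $R_0(E,\cdot)$ attains its minimum on $U$. Then almost surely $\Delta\Phi_\varepsilon\to\Delta\Phi_0$ weakly.
\end{lem}

\begin{proof}
Fix $E$ with $\det(a_0-E)\not\equiv0$ and a minimizer $\mu^*$. The determinants converge locally uniformly, so the logarithms of their moduli converge in $L^1_{\rm loc}$. The convex functions $R_\varepsilon(E,\cdot)$ therefore converge to $R_0(E,\cdot)$ locally uniformly on $U$. For every $\mu\in U$,
\[
R_\varepsilon(E,\mu)\geq2R_\varepsilon\left(E,\tfrac{\mu+\mu^*}2\right)-R_\varepsilon(E,\mu^*),
\]
and the midpoints stay in a compact subset of $U$. Hence $\Phi_\varepsilon(E)\to\Phi_0(E)$. By Theorem~\ref{thm:amoeba}, the $\Phi_\varepsilon/m$ agree almost everywhere with potentials of probability measures carried by a fixed disc. We conclude as in the proof of that theorem.
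\end{proof}

Take now $m=2$ and $a_0(z)=\diag(z_1,z_1^{-1})$, which describes two decoupled layers with opposite one-way hopping. For every $\Omega$ and $N$, the matrix $T_N(a_0)$ is nilpotent. In a half-space with irrational normal $\nu$, the partial indices of $a_0$ are $\pm\nu_1$. The operator $T_{s,t}$ has both a kernel and a cokernel when $|t-s|<|\nu_1|$. By Jensen's formula,
\[
R_0(E,\mu)=\max(\log|E|,\mu_1)+\max(\log|E|,-\mu_1).
\]
This is minimal at $\mu=0$, so $\Phi_0(E)=2\log^+|E|$, and $\frac1{4\pi}\Delta\Phi_0$ is the uniform measure on the unit circle. Thus \eqref{eq:amoeba} fails for $a_0$. On the other hand it holds almost surely for $a_0+\varepsilon\xi$, for each $\varepsilon>0$, and the limit tends to the uniform measure on the circle as $\varepsilon\to0$. This discontinuity is a higher-dimensional form of the critical skin effect of \cite{LLMG}.

\appendix

\section{Finite range case}\label{app:finite}

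The proof of Theorem~\ref{thm:amoeba} uses randomness only through three statements, for almost every $E$:
\begin{itemize}
\item the Ronkin function is differentiable and attains its minimum;
\item almost every $\mu$ is good;
\item the resolvent is at most $e^{C_0N}$.
\end{itemize}
Any symbol with these properties satisfies \eqref{eq:amoeba}. Suppose that only the coefficients $a_k$ with $k$ in a fixed finite set are allowed to vary. Then the proof of Lemma~\ref{lem:coburn} controls only the corresponding Fourier coefficients of $f_j\overline{g_i}$. In Lemma~\ref{lem:least}, the rank-one perturbations $v_\theta v_\theta^*$ are no longer available, since they have range of order $N$. We do not know whether the last two statements hold for almost every symbol of a given finite range, even on a disc.

\section{Lattice points near the boundary}\label{app:geom}

We say that open sets $V_N$ \emph{converge to the half-space} $\{\nu\cdot v>s\}$ if every compact subset of $\{\nu\cdot v>s\}$ is eventually contained in $V_N$, and every compact subset of $\{\nu\cdot v<s\}$ is eventually disjoint from $\overline{V_N}$.

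\begin{lem}\label{lem:geom}
Assume \ref{H1} and \ref{H2}, and let $N$ be large.
\begin{enumerate}[label=(\roman*)]
\item For $1\leq r\leq DN$, at most $CrN^{d-1}$ lattice points lie within distance $r$ of $N\Sigma$.
\item Let $\Sigma_0\subset\Sigma$ have full measure and let $\beta>0$. There is a compact set $\Gamma\subset\Sigma_0$, on which $\nu$ is continuous and irrational, with the following two properties.
\begin{enumerate}[label=(\alph*)]
\item For $\ell\geq1$, at most $C_\ell\beta N^{d-1}$ lattice points satisfy $\dist(x,N\Sigma)\leq\ell$ and $\dist(x,N\Gamma)>\ell+1$. The constant $C_\ell$ depends only on $\ell$ and $\Omega$.
\item If $\dist(x_N,N\Gamma)$ is bounded along a sequence, then along a subsequence $N\Omega-x_N$ converges to a half-space $\{\nu(y)\cdot v>s\}$ with $y\in\Gamma$.
\end{enumerate}
\item We have $\omega(\eta)\to0$ as $\eta\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
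By \ref{H1}, for $y\in N\Sigma$ and $0<r\leq DN$, the surface measure of $N\Sigma\cap B(y,r)$ lies between $cr^{d-1}$ and $Cr^{d-1}$. So $N\Sigma$ is covered by $C(N/r)^{d-1}$ balls of radius $r$, which gives (i).

By Rademacher's theorem, for almost every $y\in\Sigma$ the sets $N(\Omega-y)$ converge to $\{\nu(y)\cdot v>0\}$. By the theorems of Egorov and Lusin, there is a compact $\Gamma\subset\Sigma_0$ whose complement in $\Sigma$ has measure at most $\beta$, on which this convergence is uniform and $\nu$ is continuous and irrational. For (b), choose $y_N\in\Gamma$ with $Ny_N-x_N$ bounded, and extract a subsequence along which $y_N$ and $Ny_N-x_N$ converge. For (a), attach to each such $x$ a point $y\in N\Sigma$ with $|x-y|\leq\ell$. The ball $B(y,1)$ misses $N\Gamma$ and carries surface measure at least $c$. These balls have overlap bounded in terms of $\ell$, and $N(\Sigma\setminus\Gamma)$ has measure at most $\beta N^{d-1}$.

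For (iii), fix $\beta>0$, the corresponding $\Gamma$, and $\ell\geq4$. By compactness there is $\eta\in(0,1]$ such that $|k\cdot\nu(y)|>2\eta$ for all $y\in\Gamma$ and all $k\in\Z^d$ with $0<|k|\leq\ell$. We claim that for large $N$, the points of $S_N(\eta)$ within distance $2$ of $N\Gamma$ are at mutual distance greater than $\ell$. Otherwise, along a subsequence, we find such points $x_N$ and $x_N+k$ with a fixed $k$, $0<|k|\leq\ell$. Then (b) gives $|s|\leq\eta$ and $|\nu(y)\cdot k-s|\leq\eta$, contrary to the choice of $\eta$.

The balls of radius $\ell/2$ around these points are thus disjoint, and each carries surface measure at least $c\ell^{d-1}$. The other points of $S_N(\eta)$ are counted by (a) with $\ell=1$. Hence $\omega(\eta)\leq C(\ell^{1-d}+\beta)$, with $C$ depending only on $\Omega$. As $\omega$ is non-decreasing, (iii) follows.
\end{proof}

\end{document}
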